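\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\Hf}{{\boldsymbol{f}}}
\newcommand{\Hg}{{\boldsymbol{g}}}
\newcommand{\Hh}{{\boldsymbol{h}}}
\newcommand{\Heta}{\boldsymbol{\eta}}
\newcommand{\Hth}{\boldsymbol{\vartheta}}
\newcommand{\Hphi}{\boldsymbol{\varphi}}
\newcommand{\Hpsi}{\boldsymbol{\psi}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
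\newcommand{\Ls}{\mathscr{L}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrd}{\mathrm{nrd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}_{ac}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\begin{document}

\title[Factorization through $q$-expansions]{Factorization of triple product
\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions through an identity
of \texorpdfstring{$q$}{q}-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Marannino factors the unbalanced triple product $p$-adic $L$-function
of a Hida family and two families of theta series of infinite $p$-slope into two
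anticyclotomic $p$-adic $L$-functions. We give a direct proof in which no complex
$L$-function appears. It expresses Fourier coefficients of a product of two weight
one theta series through Hecke kernels evaluated at Gross points.

The argument leaves no ambiguity of sign, and it gives the factorization in all five
variables, before any anticyclotomic projection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The factorization theorem}
Fix a prime $p\geq5$ and a large enough finite extension $L/\Q_p$. Let $\Hf$ be a
primitive Hida family of tame level $N$ and trivial tame character, with coefficients
in a domain $\Lambda_\Hf$ finite and flat over $\Lambda=\mathcal O_L[\![1+p\Z_p]\!]$.
We suppose its residual representation absolutely irreducible and $p$-distinguished,
so that $\Hf$ has a congruence number $\eta_\Hf\in\Lambda_\Hf$.

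Let $K$ be an imaginary quadratic field of odd discriminant $-d$, with ring of
integers $\oo$ and non-trivial automorphism $\sigma$. Let $\eta_1,\eta_2$ be ray class
characters of $K$. We work under the following assumptions:
\begin{itemize}
\item[(A)] $p\oo$ is a prime ideal;
\item[(B)] $N$ is squarefree and prime to $d$, and an odd number of its prime factors
are inert in $K$ (their product is denoted by $N^-$);
\item[(C)] both characters have conductor $cp^r\oo$, where $(c,pdN)=1$;
\item[(D)] $\eta_1\eta_2$ is trivial on the id\`eles of $\Q$.
\end{itemize}
Then $\varphi=\eta_1\eta_2$ and $\psi=\eta_1\eta_2^\sigma$ are characters of the ring
class group $\GG_\infty$ of conductor $cp^\infty$. Choose a splitting
$\GG_\infty\cong\Delta_c\times\Gamma^-$ with $\Delta_c$ finite and $\Gamma^-\cong\Z_p$,
and write $\varphi=(\varphi_t,\varphi^-)$, $\psi=(\psi_t,\psi^-)$. In \cite{Mar26} the
branch characters $\varphi_t,\psi_t$ are taken of conductor $c$. A weaker condition is
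enough for our first statement, and the second one needs none.
\begin{itemize}
\item[(E)] The prime-to-$p$ parts of the conductors of $\varphi$ and $\psi$ have least
common multiple $c$.
\end{itemize}

The theta series of $\eta_1$ and $\eta_2$ move in two-variable families $\Hg$ and
$\Hh$. Marannino \cite{Mar26} attaches to $(\Hf,\Hg,\Hh)$ a square-root triple product
$p$-adic $L$-function $\Ls_p^f$, lying in a five-variable Iwasawa algebra $\RR$. He
normalizes it as $\mathcal L_p^f=\mathfrak u\cdot\Ls_p^f$, where
$\mathfrak u\in\RR^\times$ is a product of local \emph{fudge factors}, and studies its
anticyclotomic projection
\[
\mathcal L^f_{p,ac}(\Hf,\Hg,\Hh)=\pr(\mathcal L_p^f)\in
\RR^-:=\Lambda_\Hf[\![\Gamma^-\times\Gamma^-]\!][1/p].
\]
On the other side are the big theta elements
$\Theta^{\mathrm{Heeg}}_\infty(\Hf,\chi_t)\in\Lambda_\Hf[\![\Gamma^-]\!]$ of
Castella--Longo \cite{CL16}, built from a transfer $\Phi$ of $\Hf$ to a definite
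quaternion algebra. The definitions are recalled in sections \ref{sec:triple} and
\ref{sec:quat}. Our aim is a short proof of the following result.

\begin{teo}[{cf. \cite[theorem 1.3]{Mar26}}]\label{thm:main}
Under assumptions \textup{(A)--(E)}, we have in $\RR^-$
\[
\mathcal L^f_{p,ac}(\Hf,\Hg,\Hh)=\mathscr A\cdot\Big(
\varphi^-\big(\Theta^{\mathrm{Heeg}}_\infty(\Hf,\varphi_t)\big)\,\hat\otimes\,
\psi^-\big(\Theta^{\mathrm{Heeg}}_\infty(\Hf,\psi_t)\big)\Big),
\]
where $\mathscr A=A\cdot\pr(\mathfrak uC)\in\RR^-$. Moreover
$\mathscr A(x,\hat\nu,\hat\mu)\neq0$ for every arithmetic point $x$ of $\Lambda_\Hf$
\textup(in particular in weight $2$\textup) and all characters $\hat\nu,\hat\mu$ of
$\Gamma^-$.
\end{teo}

In this statement:
\begin{itemize}
\item[(i)] $\varphi^-(\,\cdot\,)$ is the twist
$[\gamma]\mapsto\varphi^-(\gamma)[\gamma]$, and likewise for $\psi^-$;
\item[(ii)] $A\in\Lambda_\Hf[1/p]$ is the quotient of $\eta_\Hf$ by the self-pairing of
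$\Phi$ (proposition \ref{prop:A});
\item[(iii)] $C\in\RR^\times$ is the explicit unit \eqref{eq:C}.
\end{itemize}

We deduce theorem \ref{thm:main} from an exact formula for $\Ls_p^f$ itself. Here
$\Hphi,\Hpsi:\GG_\infty\to\RR^\times$ are the deformations \eqref{eq:bigphi} of
$\varphi,\psi$, the element $\Theta_{c'}$ is the theta element made from Gross points
of tame conductor $c'$, and $\mu$ is the M\"obius function.

\begin{teo}\label{thm:five}
Under assumptions \textup{(A)--(D)}, we have in $\RR[1/p]$
\[
\Ls_p^f=A\cdot C\cdot\sum_{c'\mid c}\frac{\mu(c/c')}{c/c'}\,
\Theta_{c'}(\Hphi)\,\Theta_{c'}(\Hpsi).
\]
If \textup{(E)} holds, the terms with $c'\neq c$ vanish.
\end{teo}

\begin{rmk}\label{rmk:reading}
Three points should be noted when comparing with the text of \cite{Mar26}, which we
quote in its arXiv version.
\begin{itemize}
\item[(i)] The parity in (B) is the one of \cite[section 5.2]{Mar26}; the word ``even''
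in the introduction there is a misprint. The further hypotheses of that section (on the
class number of $K$ and on the primes dividing $c$) are not used below.
\item[(ii)] Our test vectors are $\Hg(q^N)$ and $\Hh(q)$. In
\cite[section 5.3]{Mar26} the substitution $q\mapsto q^N$ is printed in both families.
This cannot be intended, as the product would be old at $N$ and $\Ls_p^f$ would be zero.
\item[(iii)] In \cite[section 5.5]{Mar26} the multiplier $\mathscr A$ is described by
its values at infinitely many weights $k$. Proposition \ref{prop:weightk} shows that
$AC$ has values of the same shape. The period $\lambda_B(k)$ occurs with exponent $-2$
in place of the printed $-1$; rescaling $\Phi$ shows that $-2$ is correct. We carry the
normalizing unit $\mathfrak u$ along without evaluating it, so we do not check the
remaining numerical factors printed there. The identity determines $\mathscr A$ whenever
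the theta elements are non-zero, and the property needed for the applications to Heegner
points is its non-vanishing in weight $2$.
\end{itemize}
\end{rmk}

\subsection{The method}
The proof in \cite{Mar26} squares both sides and compares central $L$-values, in the
manner of \cite[proposition 8.1]{Hsi21} and \cite[theorem 3.1]{BSV22}. It relies on
Ichino's formula \cite{Ich08} with its local integrals, on explicit Waldspurger formulae
\cite{CH18,Hun17}, on the higher weight specializations of big theta elements
\cite{CL16}, and on a computation of local root numbers.

We use none of these. It is enough to prove the identity in weights $(2,1,1)$ with
arbitrary characters of finite order, and there a product of two binary theta series is
a sum of theta series of the quaternion algebra $B=K\oplus Kj$. Applying $U_p^n$ keeps
the quaternions whose norm is divisible by $p^n$. Modulo $p^n$ these are matrices of rank
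one, that is, products of a column and a row. The column runs over Gross points of
conductor $p^n$ weighted by $\varphi$, and the row over Gross points weighted by $\psi$.
This is the factorization.

The outside inputs are the transformation law of theta series, genus theory, the
Jacquet--Langlands correspondence in weight two, and the basic Hida theory needed to
define the two sides. From \cite{Mar26} we take only the definitions of the objects.

\begin{rmk}
The following ideas come from earlier work.
\begin{itemize}
\item[(i)] Using $B=K\oplus Kj$ to relate products of theta series to Brandt matrices
goes back to Gross \cite{Gro87}. Darmon--Harris--Rotger--Venkatesh
\cite[section 2]{DHRV22} prove such a trace identity with the Weil representation, for
unramified characters and prime $N$. Their result is the model for our proposition
\ref{prop:trace}. Zhang \cite{Zha23} has a version for a ramified character and its
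inverse, with ``optimal forms'' in place of newforms.
\item[(ii)] Cai--Fan--Jiang \cite{CFJ23} prove the underlying see-saw identity between
Ichino and Waldspurger periods for arbitrary Schwartz functions, and they propose
applying it to $p$-adic $L$-functions. We do not use their theorem, but the principle is
the same. What we add are the local computations of section \ref{sec:local}, which match
the given families exactly with the tower of Gross points, and the passage to families.
\item[(iii)] The $\Lambda$-adic pairing in proposition \ref{prop:A} follows Ohta
\cite{Oht95} and Hsieh \cite[section 4]{Hsi21}.
\end{itemize}
\end{rmk}

\subsection*{Notation and conventions}
We identify $\bar\Q_p$ with $\C$. A hat denotes $\otimes\,\hat\Z$, a subscript $\ell$
denotes completion at $\ell$, and $\one_X$ is the characteristic function of $X$. We put
$\partial=\sqrt{-d}$ and $\oo(m)=\Z+m\oo$, and
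\[
\GG_n=\Pic(\oo(cp^n))=K^\times\backslash\hat K^\times/\hat\oo(cp^n)^\times,
\qquad\GG_\infty=\varprojlim\GG_n .
\]
Ray class characters and Galois characters are viewed as characters of
$K^\times\backslash\hat K^\times$, a uniformizer corresponding to its prime ideal and to
the arithmetic Frobenius. The norm of an ideal $\aid$ is $\|\aid\|$. For a finite id\`ele
$b$ of $K$ or of a quaternion algebra, $\|b\|$ is the positive rational number with
$\nrd(b)\in\|b\|\,\hat\Z^\times$.

An arithmetic point of weight $k\geq2$ is a continuous $\mathcal O_L$-algebra map
$x:\Lambda_\Hf\to\bar\Q_p$ with $x([u])=u^k$ for $u$ close to $1$. We write
$a_p=a_p(\Hf)\in\Lambda_\Hf^\times$, and use the same symbol for its specializations.

\section{The unbalanced triple product \texorpdfstring{$p$}{p}-adic
\texorpdfstring{$L$}{L}-function}\label{sec:triple}

\subsection{Families of theta series}
For a character $\xi$ of $K^\times\backslash\hat K^\times$ unramified outside $cp$, put
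$\theta(\xi)=\sum_{(\aid,cp)=1}\xi(\aid)q^{\|\aid\|}$. Note that
$\theta(\xi^\sigma)=\theta(\xi)$. Let $\Gamma_\infty$ be the Galois group of the
$\Z_p^2$-extension of $K$, let $\RR=\Lambda_\Hf[\![\Gamma_\infty\times\Gamma_\infty]\!]$,
and let $[\,\cdot\,]_1,[\,\cdot\,]_2:\Gamma_\infty\to\RR^\times$ be the tautological
characters. In coordinates centred at weight one, the families of
\cite[section 4.2]{Mar26} are $\Hg=\theta(\eta_1[\,\cdot\,]_1)$ and
$\Hh=\theta(\eta_2[\,\cdot\,]_2)$.

Let $\Hth:\Z_p^\times\to\Lambda^\times$ be the character which is trivial on roots of
unity and sends $u\in1+p\Z_p$ to $u^{-1}[u^{1/2}]$. Put
\[
\Heta_1(\aid)=\eta_1(\aid)[\aid]_1,\qquad
\Heta_2(\aid)=\eta_2(\aid)[\aid]_2\,[\aid\bar\aid]_1^{-1/2}[\aid\bar\aid]_2^{-1/2}.
\]
The twisted product of the test vectors, as in \cite[section 3.2]{Mar26}, is
\[
\boldsymbol\Xi=\theta(\Heta_1)(q^N)\cdot\theta\big(\Heta_2\cdot\Hth(\|\cdot\|)\big)(q),
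\]
of tame level $M=c^2dN$. The $p$-adic $L$-function is by definition
\[
\Ls_p^f=a_1\big(\eta_\Hf\,e_\Hf\Tr(e^{\ord}\boldsymbol\Xi)\big)\in\RR,
\]
where $\Tr$ is the trace from tame level $M$ to tame level $N$ and $e_\Hf$ is the
idempotent attached to $\Hf$.

By (D), the characters $\Hphi=\Heta_1\Heta_2$ and $\Hpsi=\Heta_1\Heta_2^\sigma$ factor
through $\GG_\infty$. Explicitly,
\begin{equation}\label{eq:bigphi}
\Hphi(\aid)=\varphi(\aid)[\aid/\bar\aid]_1^{1/2}[\aid/\bar\aid]_2^{1/2},\qquad
\Hpsi(\aid)=\psi(\aid)[\aid/\bar\aid]_1^{1/2}[\aid/\bar\aid]_2^{-1/2}.
\end{equation}
The map $\pr$ is induced by
$(\gamma_1,\gamma_2)\mapsto((\gamma_1\gamma_2)^{1/2},(\gamma_1/\gamma_2)^{1/2})$, followed
by the projection to $\Gamma^-\times\Gamma^-$. So, if $t\in\GG_\infty$ has image $t^-$ in
$\Gamma^-$,
\begin{equation}\label{eq:prac}
\pr(\Hphi(t))=\varphi(t)\,[t^-]\otimes1,\qquad \pr(\Hpsi(t))=\psi(t)\,1\otimes[t^-].
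\end{equation}

\subsection{Values in weights \texorpdfstring{$(2,1,1)$}{(2,1,1)}}
Let $x$ be a point of weight two. Then $\vartheta=x\circ\Hth$ has $p$-power order and
$\Hf_x$ has nebentypus $\vartheta^2$. Consider the operators $T_m$ with $(m,N)=1$, where
$T_p=U_p$, on a space $M_2(Np^i,\vartheta^2)$ containing $\Hf_x$. By the theory of
newforms, the generalized eigenspace of $\Hf_x$ is a line: the tame level of $\Hf_x$ is
exactly $N$, and $U_p$ has only one unit eigenvalue on its old space. Let $e_x$ be the
Hecke projector onto this line. We use the following standard facts
(cf. \cite[chapter 7]{Hid93}, \cite[section 3.3]{Hsi21}).
\begin{itemize}
\item[(H)] The operator $\eta_\Hf e_\Hf$ is a polynomial in the Hecke operators with
coefficients in $\Lambda_\Hf$. On ordinary cusp forms it specializes at $x$ to
$\eta_\Hf(x)e_x$. The element $\eta_\Hf$ vanishes at no arithmetic point.
\end{itemize}

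We say that $w:\RR\to\bar\Q_p$ has \emph{weights $(2,1,1)$} if its restriction $x$ to
$\Lambda_\Hf$ has weight two and its restriction to $\Gamma_\infty\times\Gamma_\infty$ has
finite order. An element of $\RR[1/p]$ killed by all such $w$ is zero. For such $w$,
Hecke's theorem \cite[theorem 4.8.2]{Miy89} shows that
$\Xi_w:=w(\boldsymbol\Xi)$ lies in $M_2(Mp^{2n},\vartheta^2)$ for $n$ large. Since
$e^\ord$ and $\Tr$ commute with each other and with specialization,
\begin{equation}\label{eq:value}
\Ls_p^f(w)=\eta_\Hf(x)\cdot a_1(e_x\Tr\Xi_w).
\end{equation}

\section{Anticyclotomic \texorpdfstring{$p$}{p}-adic
\texorpdfstring{$L$}{L}-functions}\label{sec:quat}

\subsection{The quaternion algebra}
Let $B$ be the definite quaternion algebra of discriminant $N^-$. Write $B=K\oplus Kj$,
with $jz=\bar zj$ for $z\in K$. The rational number $j^2$ is a norm from $K_\ell$ exactly
when $\ell\nmid N^-$. Hence we can fix $\delta\in\hat K^\times$ and $J\in\hat B^\times$
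such that
\[
j=\delta J,\qquad J_\ell^2=1\ \text{ for }\ell\nmid N,\qquad
J_\ell^2=\ell\ \text{ for }\ell\mid N.
\]
Then $\nrd(j)=N\|\delta\|$.

For $\ell\nmid N$ we identify $B_\ell$ with $\mathrm{End}_{\Q_\ell}(K_\ell)$, letting $J$
act by conjugation, and then with $M_2(\Q_\ell)$ through the basis $1,(1+\partial)/2$ of
$\oo$. In this way
\[
E:=\partial^{-1}(1-J)=\mat0100,\qquad R_\ell:=M_2(\Z_\ell)=\oo_\ell+\oo_\ell E .
\]
For $\ell\mid N$ put $R_\ell=\oo_\ell+\oo_\ell J$; this formula then holds for all
$\ell\nmid d$. The product $\hat R=\prod R_\ell$ is an Eichler order of level $N/N^-$.

For $m$ prime to $N$, let $\varsigma(m)\in\hat B^\times$ have component
$\mat01{-\ell^e}0$ at each $\ell$ with $\ell^e\,\|\,m$, $e\geq1$, and component $1$
elsewhere. It carries the lattice $\oo_\ell$ to $\oo(m)_\ell$. The elements
$t\varsigma(m)$, for $t\in\hat K^\times$, are the \emph{Gross points} of conductor $m$. We
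put $\tau_n=\varsigma(p^n)$ and record the identity
\begin{equation}\label{eq:tau}
l_i\,\tau_{n+1}=\tau_n\mat pi01,\qquad\text{where }l_i=\mat10{-ip^n}1 .
\end{equation}

\subsection{Forms of weight two}
Let $n\geq1$. Let $\Sigma_n$ be the semigroup of those $g\in\hat R\cap\hat B^\times$ whose
$p$-component $(g_{ij})$ satisfies $p^n\mid g_{21}$ and $g_{22}\in\Z_p^\times$. Let
$\UU_n$ be the group of its elements with $\|g\|=1$. Given a character $\vartheta$ of
$(\Z/p^n)^\times$ of $p$-power order with values in a $\Z_p$-algebra $S$, define
characters of $\hat B^\times$ and of $\Sigma_n$ by
\[
\tilde\vartheta(b)=\vartheta\big(\nrd(b_p)/\|b\|\big),\qquad
\kappa(g)=\tilde\vartheta(g)\,\vartheta(g_{22})^{-2}.
\]
Note that $\tilde\vartheta$ is trivial on $B^\times$ and on $\tau_n$.

Let $\MM_n(\vartheta)$ be the module of functions
$F:B^\times\backslash\hat B^\times\to S$ with $F(bu)=\kappa(u)F(b)$ for $u\in\UU_n$. They
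are invariant under the centre $\hat\Q^\times$. Integrals over
$B^\times\backslash\hat B^\times$ are taken with $\mathrm{vol}(\UU_n)=1$. They are finite
sums with denominators $\#(B^\times\cap b\,\UU_nb^{-1})$, which divide $24$ and so are
invertible in $S$. For $(m,N)=1$ put
\[
T_mF(a)=\sum_{g\in\Sigma_n/\UU_n,\ \|g\|=m}\kappa(g)^{-1}F(ag)
=\int\KK_m(a,b)F(b)\,db,
\]
where
\begin{equation}\label{eq:kernel}
\KK_m(a,b)=\sum_{g\,\in\,\Sigma_n\cap\,a^{-1}B^\times b,\ \|g\|=m}\kappa(g)^{-1}.
\end{equation}
Thus $T_pF(a)=\sum_{i\bmod p}F\big(a\mat pi01\big)$, and for $p\nmid m$ the operator $T_m$
is $\vartheta(m)$ times the usual Hecke operator. The $T_m$ therefore multiply by the same
rules as on modular forms of weight two and nebentypus $\vartheta^2$. For $\ell\mid N$ we
likewise let $U_\ell$ be $\vartheta(\ell)$ times the usual operator. The
Jacquet--Langlands correspondence \cite{JL70}, applied to $F\tilde\vartheta^{-1}$, reads
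as follows (cf. \cite[section 2.2]{CL16}).
\begin{itemize}
\item[(JL)] If $S=\bar\Q_p$, then $\MM_n(\vartheta)$, taken modulo the constants when
$\vartheta=1$, is isomorphic as a Hecke module to the $N^-$-new subspace of
$S_2(Np^n,\vartheta^2)$.
\end{itemize}
The constants have $T_p=p$, so they do not contribute to the ordinary part.

Conjugation by $\tau_n$ preserves $\UU_n$ and inverts $\kappa$ on it, and $\tau_n^2$ is
central. Hence
\[
\langle F,G\rangle_n=\int F(b)\,G(b\tau_n)\,db
\]
is a symmetric pairing on $\MM_n(\vartheta)$, non-degenerate if $S=\bar\Q_p$. In that case
the $T_m$ are self-adjoint. To see this, substitute $b\mapsto bg^{-1}$ and use the
anti-involution $g\mapsto\nrd(g)\,\tau_n^{-1}g^{-1}\tau_n$ of $\Sigma_n$, which preserves
$\nrd(g)$ and $g_{22}$.

\subsection{Big theta elements}
Let $I_n\subset\Lambda_\Hf$ be the ideal generated by $\Hth(1+p^n)-1$, and put
$\Hth_n=\Hth\bmod I_n$. The big theta elements depend on a quaternionic Hida family
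attached to $\Hf$, which we now fix. In its self-dual normalization, this is a function
\[
\Phi:B^\times\backslash\hat B^\times\to\Lambda_\Hf
\]
whose reduction modulo each $I_n$ lies in $\MM_n(\Hth_n)$ and satisfies
$T_m\Phi=a_m(\Hf)\Phi$, and whose values generate the unit ideal of $\Lambda_\Hf[1/p]$.
(In \cite[section 1.5]{CL16} it is given by an isomorphism from a module of divisor
classes onto $\Lambda_\Hf$, so the last condition holds.)

\begin{defi}\label{def:theta}
For $c'\mid c$, let $\Theta_{c'}\in\Lambda_\Hf[\![\GG_\infty]\!]$ be the limit of the
elements
\[
a_p^{-n}\sum_{t\in\GG_n}\Phi\big(t\varsigma(c'p^n)\big)[t]\in(\Lambda_\Hf/I_n)[\GG_n],
\]
which are compatible by \eqref{eq:tau}. We write $\Theta_{c'}(\chi)$ for its value at a
character $\chi$. The \emph{big theta element}
$\Theta^{\mathrm{Heeg}}_\infty(\Hf,\chi_t)\in\Lambda_\Hf[\![\Gamma^-]\!]$ is obtained from
$\Theta_c$ by applying the character $\chi_t$ of $\Delta_c$.
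\end{defi}

Moving the base point of the tower, or shifting its indexing, multiplies $\Theta_c$ by a
group element and a unit of $\Lambda_\Hf$. This only changes the unit $C$.

\begin{lemma}\label{lem:proj}
Let $x$ be a point of weight two with $x(I_n)=0$, and put $\vartheta=x\circ\Hth$,
$F=x\circ\Phi$. Then $\langle F,F\rangle_n\neq0$, and the Hecke projector of
$\MM_n(\vartheta)$ onto the generalized eigenspace of $\Hf_x$ has kernel function
$F(a)F(b\tau_n)/\langle F,F\rangle_n$.
\end{lemma}
\begin{proof}
By (JL) the generalized eigenspace is a line, spanned by $F\neq0$. By self-adjointness it
is orthogonal to the other generalized eigenspaces. So $\langle F,F\rangle_n\neq0$, and
the projector is $G\mapsto F\cdot\langle G,F\rangle_n/\langle F,F\rangle_n$.
\end{proof}

\begin{prop}\label{prop:A}
There is $P\in\Lambda_\Hf$ with $P\equiv a_p^{-n}\langle\Phi,\Phi\rangle_n\pmod{I_n}$ for
all $n$. The quotient $A=\eta_\Hf/P$ lies in $\Lambda_\Hf[1/p]$ and vanishes at no
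arithmetic point.
\end{prop}
\begin{proof}
The matrices $l_i$, for $i\bmod p$, represent $\UU_n/\UU_{n+1}$. Modulo $I_n$, identity
\eqref{eq:tau} gives
\[
\langle\Phi,\Phi\rangle_{n+1}=\int\sum_i\Phi(bl_i)\Phi(bl_i\tau_{n+1})\,db
=\langle\Phi,T_p\Phi\rangle_n=a_p\langle\Phi,\Phi\rangle_n ,
\]
the integral being taken at level $n$. This defines $P$.

Fix $a,b\in\hat B^\times$. The function $D=\KK_1(b,\,\cdot\,\tau_n^{-1})$ lies in
$\MM_n(\Hth_n)$ and satisfies $\langle G,D\rangle_n=G(b)$, also after specialization.
Write $\eta_\Hf e_\Hf$ as a polynomial in Hecke operators, and let $y_n\in\Lambda_\Hf$
lift $a_p^n\,(\eta_\Hf e_\Hf\,e^\ord D)(a)$. By (H), (JL) and lemma \ref{lem:proj}, the
element $Py_n-\eta_\Hf\Phi(a)\Phi(b)$ vanishes at every weight two point killing $I_n$.
Let $y$ be an accumulation point of $(y_n)$ in the compact ring $\Lambda_\Hf$. Then
$Py-\eta_\Hf\Phi(a)\Phi(b)$ vanishes at all points of weight two, so it is zero.

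The products $\Phi(a)\Phi(b)$ generate the unit ideal of $\Lambda_\Hf[1/p]$, so $P$
divides $\eta_\Hf$ in that ring. The last claim follows from $AP=\eta_\Hf$ and (H).
\end{proof}

\section{The trace of a product of two theta series}

\subsection{The identity}
For $\ell^e\,\|\,c$, let
$G_\ell(\eta_i)=\sum_{z\in(\oo/\ell^e)^\times}\eta_{i,\ell}(z)^{-1}
\exp\big(2\pi\sqrt{-1}\,(z+\bar z)/\ell^e\big)$. These Gauss sums are $p$-adic units. We
set
\begin{equation}\label{eq:C}
C=\frac{\eta_{1,p}(-1)\,\varphi(\partial\oo)}{2c^2}
\prod_{\ell\mid c}G_\ell(\eta_1)G_\ell(\eta_2)\cdot
\Heta_1(\bar\delta)\,\Hth(d)^{-1}\in\RR^\times .
\end{equation}

Throughout this section $w$ is a point of weights $(2,1,1)$, and
$\vartheta,\varphi_w,\psi_w$ are the specializations of $\Hth,\Hphi,\Hpsi$. The ideal
character $\vartheta(\|\cdot\|)$ corresponds to the id\`ele character
$\tilde\vartheta^{-1}$. Hence
\[
\Xi_w=\theta(\xi_1)(q^N)\,\theta(\xi_2)(q),\qquad\text{with}\quad
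\xi_1=w(\Heta_1)^\sigma,\quad\xi_2=w(\Heta_2)^\sigma\tilde\vartheta^{-1}.
\]
Note that $\xi_1\xi_2=\varphi_w^{-1}\tilde\vartheta^{-1}$. Fix $n\geq1$ such that
$\vartheta$ is defined modulo $p^n$ and $\xi_1,\xi_2$ are trivial on $1+p^n\oo_p$.

\begin{prop}\label{prop:trace}
For every $m$ prime to $N$,
\[
a_{mp^n}(\Tr\Xi_w)=C(w)\sum_{c'\mid c}\frac{\mu(c/c')}{c/c'}\sum_{s,t\in\GG_n}
\varphi_w(s)\psi_w(t)\,\KK_m\big(s\varsigma(c'p^n),\,t\varsigma(c')\big).
\]
\end{prop}

The proof uses the following Schwartz function $\phi=\otimes\phi_\ell$ on $\hat B$. For
$\ell\nmid cp$, let $\phi_\ell$ be the characteristic function of $\oo_\ell+\oo_\ell J$.
For $\ell\mid cp$, let
\[
\phi_\ell(y+zJ)=\xi_{2,\ell}(y)^{-1}\xi_{1,\ell}(z)^{-1}
\quad\text{if }y,z\in\oo_\ell^\times,
\]
and let $\phi_\ell$ be zero elsewhere. For $s,t\in\hat K^\times$ we have
$s^{-1}(y+zJ)t=s^{-1}t\,y+s^{-1}\bar t\,zJ$. We therefore put
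\begin{equation}\label{eq:chi}
\chi(s,t)=\xi_2(s^{-1}t)\,\xi_1(s^{-1}\bar t\,)
=\varphi_w(s)\,\psi_w(t)\,\tilde\vartheta(s/t),
\end{equation}
so that
\begin{equation}\label{eq:equiv}
\phi_\ell(svt^{-1})=\chi(s,t)\,\phi_\ell(v)\qquad\text{for }s,t\in\oo_\ell^\times .
\end{equation}

\subsection{Remarks on the Weil representation}
Let $(V,Q)$ be a positive definite quadratic space over $\Q$, of dimension four and square
discriminant. Let $\mathbf e_\ell$ be the character of $\Q_\ell/\Z_\ell$ given by
$\exp(-2\pi\sqrt{-1}\,b)$ for $b\in\Z[1/\ell]$. Let $\FF$ be the Fourier transform on
$V_\ell$ for the pairing $\mathbf e_\ell(Q(v+v')-Q(v)-Q(v'))$ and the self-dual measure.
We use the transformation law of theta series in the following form
(\cite{Wei64}, \cite[\S1]{JL70}).
\begin{itemize}
\item[(W)] The group $\SL_2(\Z_\ell)$ acts on Schwartz functions on $V_\ell$. The matrix
$\mathbf n(b)=\mat1b01$ acts by multiplication by $\mathbf e_\ell(bQ)$. The matrix
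$W=\mat01{-1}0$ acts by $\epsilon\FF$, where $\epsilon=1$ if $V_\ell$ is isotropic and
$\epsilon=-1$ otherwise. The map $\phi'\mapsto\sum_{v\in V}\phi'(v)q^{Q(v)}$, from
Schwartz functions on $\hat V$ to weight two modular forms for congruence subgroups, is
$\SL_2(\hat\Z)$-equivariant, where $\gamma\in\SL_2(\Z)$ acts on forms by
$|_2\gamma^{-1}$.
\end{itemize}
On $M_2(Mp^{2n},\vartheta^2)$ we have $\Tr=\prod_{\ell\mid cd}\tr_\ell$, where for
$\ell^i\,\|\,c^2d$
\[
\tr_\ell=\sum_{0\leq b<\ell^i}\mathbf n(b)W
+\sum_{0\leq b<\ell^{i-1}}W^{-1}\mathbf n(\ell b)W
\]
is a sum of representatives of $\SL_2(\Z_\ell)/\Gamma_0(\ell^i)$. We use this formula to
define $\Tr$ on all weight two forms and on Schwartz functions. If $\ell^iQ$ is integral
on the support of $\FF\phi_\ell$, summing over $b$ gives
\begin{equation}\label{eq:tr}
\tr_\ell\,\phi_\ell=\epsilon\,\ell^i\,\one_{Q\in\Z_\ell}\,\FF\phi_\ell
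+\ell^{i-1}\FF^{-1}\big(\one_{\ell Q\in\Z_\ell}\,\FF\phi_\ell\big).
\end{equation}

\subsection{Local computations}\label{sec:local}
For a prime $\ell\mid cp$ with $\ell^e\,\|\,cp^n$, put
\[
Z_\ell=\Z_\ell^\times E+\ell^eR_\ell,\qquad
\Av(\phi')(v)=\sum_{s,t}\chi(s,t)\,\phi'(s^{-1}vt),
\]
where $s$ and $t$ run over fixed representatives of
$\oo_\ell^\times/\oo(\ell^e)_\ell^\times$.

\begin{lemma}\label{lem:rankone}
The set of $v\in\oo_\ell^\times+\oo_\ell^\times J$ with $\ell^e\mid\nrd(v)$ is the
disjoint union of the sets $sZ_\ell t^{-1}$. In particular
\[
\one_{p^n\mid\nrd}\cdot\phi_p=\gamma_p\,\Av(\phi'_p),
\]
where $\phi_p'(v)=\vartheta(v_{12})^2\,\one_{Z_p}(v)$ and
$\gamma_p=\eta_{1,p}(-1)\varphi_p(\partial)\vartheta(d)^{-1}$.
\end{lemma}
\begin{proof}
Let $v\in R_\ell\smallsetminus\ell R_\ell$ have determinant divisible by $\ell^e$. Modulo
$\ell^e$ it is the product of a primitive column and a primitive row, each unique up to
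$\Z_\ell^\times$. A column is an element $s\in\oo_\ell$. A row is a linear form
$z\mapsto E(t'z)$ for a unique $t'\in\oo_\ell$. So
\[
v\equiv sEt'=\partial^{-1}(st'-s\bar t'J)\pmod{\ell^e},
\]
and both coordinates are units exactly when $s$ and $t'$ are. This proves the first claim.

The second follows from \eqref{eq:equiv}. Indeed $\phi_p$ is invariant under translation
by $p^nR_p$, and for $u\in\Z_p^\times$ we have
$\phi_p(uE)=\xi_{1,p}(-1)\,(\xi_1\xi_2)_p(\partial/u)=\gamma_p\,\vartheta(u)^2$. Here we
used that $-1\in\oo_p^\times$ has trivial image in $\Gamma_\infty$ and that
$\varphi_p(\partial)=\pm1$.
\end{proof}

In the next two lemmas $B_\ell$ carries a form $Q(y+zJ)=u_1y\bar y-u_2z\bar z$ with
$u_1,u_2\in\Z_\ell^\times$. If $u_1=u_2$, this is a unit times the determinant.

\begin{lemma}\label{lem:d}
Let $\ell\mid d$. If $u_1/u_2$ is not a square, then $\tr_\ell\,\phi_\ell=0$. If
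$u_1=u_2$, then
$\tr_\ell\,\phi_\ell=\one_{R_\ell}+\one_{\partial R_\ell\partial^{-1}}$.
\end{lemma}
\begin{proof}
The lattice $X=\oo_\ell+\oo_\ell J$ has index $\ell^2$ in its dual $\partial^{-1}X$, so
$\FF\phi_\ell=\ell^{-1}\one_{\partial^{-1}X}$. By \eqref{eq:tr} with $i=1$,
\[
\tr_\ell\,\phi_\ell=\epsilon\,\one_Y+\one_X,\qquad
Y=\{v\in\partial^{-1}X: Q(v)\in\Z_\ell\}.
\]
On $\partial^{-1}X/X\cong\mathbb F_\ell^2$, the set $Y$ is cut out by $u_1y^2=u_2z^2$. In
the first case $Y=X$ and $\epsilon=-1$. In the second case $\epsilon=1$, and $Y$ is the
union of the two lattices $X+\Z_\ell\,\partial^{-1}(1\mp J)$. These are $R_\ell$ and
$\partial R_\ell\partial^{-1}$, and they meet in $X$.
\end{proof}

\begin{lemma}\label{lem:c}
Let $\ell^e\,\|\,c$ with $e\geq1$, and let $u_1=u_2$. Write $[i,i']$ for the
characteristic function of the lattice
$\mat{\Z_\ell}{\ell^{-i}\Z_\ell}{\ell^{i'}\Z_\ell}{\Z_\ell}$, so that $[i,i]$ is that of
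$\varsigma(\ell^i)R_\ell\,\varsigma(\ell^i)^{-1}$. Then
\[
\tr_\ell\,\phi_\ell=\gamma_\ell\,\Av\big([e,e]-\ell^{-1}[e-1,e-1]\big),
\]
where $\gamma_\ell=\ell^{-2e}\varphi_\ell(\partial)G_\ell(\eta_1)G_\ell(\eta_2)$.
\end{lemma}
\begin{proof}
On $\oo_\ell^\times$ the character $\xi_i$ equals $\eta_i^\sigma$. It is primitive modulo
$\ell^e$ and has the same Gauss sum as $\eta_i$. Hence $\FF\phi_\ell$ is supported on
$\ell^{-e}(\oo_\ell^\times+\oo_\ell^\times J)$, where
\[
\ell^{2e}\,\FF\phi_\ell\big(\ell^{-e}(y+zJ)\big)
=\ell^{-2e}G_\ell(\eta_1)G_\ell(\eta_2)\,\xi_{2,\ell}(\bar y)\,\xi_{1,\ell}(-\bar z).
\]
Neither $u_1$ nor the sign of the additive character appears, because $\xi_1\xi_2$ is
trivial on $\Z_\ell^\times$. For the same reason $\ell^{2e}\FF\phi_\ell$ satisfies
\eqref{eq:equiv} and is constant on $\ell^{-e}Z_\ell$. Its value at $\ell^{-e}E$ is
$\gamma_\ell$. By lemma \ref{lem:rankone},
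\[
\ell^{2e}\FF\phi_\ell=\gamma_\ell\,\Av(\one_{\ell^{-e}Z_\ell})
\quad\text{on the set where }\ell^eQ\in\Z_\ell .
\]

A matrix $v$ lies in $\ell^{-e}Z_\ell$ when $v_{12}$ has valuation $-e$ and its other
entries are integral. For such $v$, the conditions $Q(v)\in\Z_\ell$ and
$\ell Q(v)\in\Z_\ell$ mean $\ell^e\mid v_{21}$ and $\ell^{e-1}\mid v_{21}$ respectively.
They cut $\one_{\ell^{-e}Z_\ell}$ down to
\[
[e,e]-[e-1,e]\qquad\text{and}\qquad[e,e-1]-[e-1,e-1].
\]
Now $\FF^{-1}[i,i']=\ell^{i-i'}[i',i]$. Also $\FF^{-1}$ commutes with $\Av$ on these
functions, since $v\mapsto svt^{-1}$ scales $Q$ by a unit and so respects volumes and dual
lattices. By \eqref{eq:tr} with $i=2e$ and $\epsilon=1$,
\[
\tr_\ell\,\phi_\ell=\gamma_\ell\,\Av\Big([e,e]-[e-1,e]
+\ell^{-1}\big(\ell\,[e-1,e]-[e-1,e-1]\big)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of proposition \ref{prop:trace}}
Give $\hat\oo^\times$ volume $1$. By the definition of $\phi$, the series $\Xi_w$ is the
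integral of $\xi_2(a)\xi_1(b)\phi(a+bJ)q^{\|a\|+N\|b\|}$ over
$\hat K^\times\times\hat K^\times$. Replace $b$ by $b\delta$ and fold the integral over
$K^\times\times K^\times$. This gives
\begin{gather*}
\Xi_w=\xi_1(\delta)\iint\xi_2(a)\xi_1(b)\,\theta_{a,b}\,da\,db,\\
\theta_{a,b}=\sum_{y,z\in K}\phi(ay+bzj)\,q^{\|a\|\nrd(y)+\|b\|\nrd(zj)},
\end{gather*}
where from now on the integrals are over $K^\times\backslash\hat K^\times$. The terms with
$yz=0$ vanish because of $\phi_p$. The integrand depends only on the ideal classes of $a$
and $b$, so the integral is a finite sum.

\medskip
\emph{Step 1: only one genus contributes.}
At $\ell\mid cd$, the map $y+zj\mapsto ay+bzj$ identifies the quadratic form and the
Schwartz function defining $\theta_{a,b}$ with the pair $(Q,\phi_\ell)$ of section
\ref{sec:local}, for $u_1=\|a\|/\nrd(a_\ell)$ and $u_2=\|b\|/\nrd(b_\ell)$. By (W) and
lemma \ref{lem:d}, we have $\Tr\theta_{a,b}=0$ unless $\|a/b\|$ is a norm from $K_\ell$
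for all $\ell\mid d$. By Gauss's genus theory, this condition says that $a/b$ is a square
in $\Pic(\oo)$, and $\Pic(\oo)[2]$ has order $2^{\rho-1}$, where $\rho$ is the number of
primes dividing $d$.

The pairs with $a/b$ a square form the image of the endomorphism
$(s,t)\mapsto(s^{-1}t,s^{-1}\bar t\,)$ of $\Pic(\oo)^2$, whose kernel is isomorphic to
$\Pic(\oo)[2]$. For $(a,b)=(s^{-1}t,s^{-1}\bar t\,)$ we have $u_1=u_2$ and
$ay+bzj=s^{-1}(y+zj)t$. Therefore
\[
\Tr\Xi_w=2^{1-\rho}\,\xi_1(\delta)\,\mathcal I(\Tr\phi),
\]
where $\Tr\phi$ is given by lemmas \ref{lem:d} and \ref{lem:c} with $u_1=u_2$, and
\[
\mathcal I(\phi')=\iint\chi(s,t)\sum_{\beta\in B^\times}
\phi'(s^{-1}\beta t)\,q^{\|s^{-1}\beta t\|}\,ds\,dt .
\]

\medskip
\emph{Step 2: removing the averages.}
By invariance of the measure, $\mathcal I(\phi')$ does not change if $\phi'(v)$ is
replaced by $\chi(s_0,t_0)\phi'(s_0^{-1}vt_0)$. For $\ell\mid d$ take
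$s_0=t_0=\partial\in K_\ell^\times$, so that $\chi(s_0,t_0)=\xi_{1,\ell}(-1)=1$. The two
terms in lemma \ref{lem:d} thus contribute equally, giving a factor $2^\rho$. In the same
way the operators $\Av$ at the primes dividing $cp$ contribute $h^2$, where
$h=[\hat\oo^\times:\hat\oo(cp^n)^\times]$. Lemma \ref{lem:rankone} applies at $p$, since
the coefficient of $q^{mp^n}$ involves only elements with norm divisible by $p^n$.

The signs $\varphi_\ell(\partial)$, for $\ell\mid cp$, have product
$\varphi(\partial\oo)$, because $\varphi$ is trivial on $K^\times$. So
$\xi_1(\delta)\prod_{\ell\mid cp}\gamma_\ell=2C(w)$, and we obtain
\begin{equation}\label{eq:step2}
a_{mp^n}(\Tr\Xi_w)=4h^2\,C(w)\sum_{c'\mid c}\frac{\mu(c/c')}{c/c'}\,
a_{mp^n}\big(\mathcal I(\phi^{c'})\big).
\end{equation}
Here $\phi^{c'}$ is $\phi_p'$ at $p$, and away from $p$ it is the characteristic function
of $\varsigma(c')\hat R\,\varsigma(c')^{-1}$.

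\medskip
\emph{Step 3: recognizing the Hecke kernel.}
For $g\in M_2(\Q_p)$ we have $\tau_ng=\mat{g_{21}}{g_{22}}{-p^ng_{11}}{-p^ng_{12}}$. This
lies in $Z_p$ exactly when $g$ is integral, $p^n\mid g_{21}$ and $g_{22}$ is a unit. Hence
$v=s^{-1}\beta t$ lies in the support of $\phi^{c'}$ if and only if
\[
g:=\big(s\varsigma(c'p^n)\big)^{-1}\beta\,\big(t\varsigma(c')\big)\in\Sigma_n .
\]
In that case $\|v\|=p^n\|g\|$ and $\phi^{c'}(v)=\vartheta(g_{22})^2$. Since
$\tilde\vartheta(g)=\tilde\vartheta(t/s)$, formula \eqref{eq:chi} gives
$\chi(s,t)\phi^{c'}(v)=\varphi_w(s)\psi_w(t)\kappa(g)^{-1}$. Comparing with
\eqref{eq:kernel},
\[
a_{mp^n}\big(\mathcal I(\phi^{c'})\big)=\iint\varphi_w(s)\psi_w(t)\,
\KK_m\big(s\varsigma(c'p^n),t\varsigma(c')\big)\,ds\,dt .
\]
The integrand is a function on $\GG_n\times\GG_n$. As $\oo(cp^n)^\times=\{\pm1\}$, each
class of $\GG_n$ has volume $1/(2h)$. This cancels the factor $4h^2$ in \eqref{eq:step2}
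and proves the proposition.\qed

\section{Factorization of the triple product \texorpdfstring{$p$}{p}-adic
\texorpdfstring{$L$}{L}-function}

\subsection{Proof of the main results}

\begin{proof}[Proof of theorem \ref{thm:five}]
It suffices to check the identity at each $w$ of weights $(2,1,1)$. Keep the notation of
the previous section and put $F=x\circ\Phi$. The $T_m$ with $(m,N)=1$ span a commutative
algebra of operators on the finite-dimensional space
$M_2(Np^{2n},\vartheta^2)\oplus\MM_n(\vartheta)$. So some finite sum $\sum b_mT_m$ is the
projector onto the generalized eigenspace of $\Hf_x$ in both summands. On the first
summand this gives
\[
a_p^n\cdot a_1(e_x\Tr\Xi_w)=a_1(e_xU_p^n\Tr\Xi_w)=\sum_mb_m\,a_{mp^n}(\Tr\Xi_w).
\]
On the second, lemma \ref{lem:proj} and proposition \ref{prop:A} give
\[
\sum_mb_m\,\KK_m\big(s\varsigma(c'p^n),t\varsigma(c')\big)
=\frac{F(s\varsigma(c'p^n))\,F(t\varsigma(c'p^n))}{a_p^n\,P(x)} .
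\]
Insert both formulas in proposition \ref{prop:trace}. The sums over $s$ and $t$ separate.
By definition \ref{def:theta} they are the values at $w$ of $a_p^n\Theta_{c'}(\Hphi)$ and
$a_p^n\Theta_{c'}(\Hpsi)$. The powers of $a_p$ cancel, leaving
\[
a_1(e_x\Tr\Xi_w)=\frac{C(w)}{P(x)}\sum_{c'\mid c}\frac{\mu(c/c')}{c/c'}\,
w\big(\Theta_{c'}(\Hphi)\,\Theta_{c'}(\Hpsi)\big).
\]
Multiplying by $\eta_\Hf(x)$ and using \eqref{eq:value} proves the formula.

Now assume (E) and let $c'\neq c$. For some $\ell\mid c$ there is
$u\in\oo(c')_\ell^\times$ such that $\Hphi(u)=\varphi(u)$ or $\Hpsi(u)=\psi(u)$ differs
from $1$. Since $\varsigma(c')^{-1}u\,\varsigma(c')\in R_\ell^\times$, we have
$[u]\Theta_{c'}=\Theta_{c'}$. Hence $\Theta_{c'}(\Hphi)\Theta_{c'}(\Hpsi)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By theorem \ref{thm:five},
$\mathcal L_p^f=A\,\mathfrak uC\,\Theta_c(\Hphi)\Theta_c(\Hpsi)$. By \eqref{eq:prac}, the
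map $\pr$ sends $\Theta_c(\Hphi)$ to
$\varphi^-(\Theta_\infty^{\mathrm{Heeg}}(\Hf,\varphi_t))\,\hat\otimes\,1$ and
$\Theta_c(\Hpsi)$ to
$1\,\hat\otimes\,\psi^-(\Theta_\infty^{\mathrm{Heeg}}(\Hf,\psi_t))$. This gives the
factorization. The non-vanishing of $\mathscr A$ follows from proposition \ref{prop:A},
because $\mathfrak uC$ is a unit.
\end{proof}

\begin{rmk}
When (E) fails, the extra terms of theorem \ref{thm:five} produce Euler-type factors. For
instance, let $c=\ell$ be a split prime, $\ell\oo=\mathfrak l\bar{\mathfrak l}$, at which
$\varphi$ and $\psi$ are both unramified. The sublattices of index $\ell$ in $\oo_\ell$
are $\mathfrak l_\ell$, $\bar{\mathfrak l}_\ell$ and the $\ell-1$ translates of
$\oo(\ell)_\ell$ by $\oo_\ell^\times$. So the relation $T_\ell\Phi=a_\ell(\Hf)\Phi$ gives
$\Theta_\ell(\Hphi)=\mathcal E(\Hphi)\Theta_1(\Hphi)$, with
\[
\mathcal E(\Hphi)=\big(a_\ell(\Hf)\Hth(\ell)^{-1}-\Hphi(\mathfrak l)
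-\Hphi(\bar{\mathfrak l})\big)/(\ell-1),
\]
and similarly for $\Hpsi$. The factorization becomes
\[
\Ls_p^f=AC\,\big(\mathcal E(\Hphi)\mathcal E(\Hpsi)-\ell^{-1}\big)\,
\Theta_1(\Hphi)\Theta_1(\Hpsi).
\]
\end{rmk}

\subsection{The multiplier in higher weight}
This subsection serves only for the comparison in remark \ref{rmk:reading}(iii). Let $x$
be a point with $x([u])=u^k$ for all $u\in1+p\Z_p$, where $k>2$ and
$k\equiv2\bmod 2(p-1)$. Then $\Hf_x$ is the ordinary stabilization of a newform of level
$N$. Put $\alpha=a_p\,p^{1-k/2}$.

Let $V_k$ be the space of homogeneous polynomials of degree $k-2$ in a column vector
$v=(X,Y)$, with the action $(H|g)(v)=\det(g)^{1-k/2}H(gv)$ of $\GL_2(\Q_p)$. Normalize its
invariant symmetric pairing by $\{H,Y^{k-2}\}=H(1,0)$. On functions
$F:B^\times\backslash\hat B^\times\to V_k$ put $(gF)(b)=F(bg)|g_p^{-1}$. For $n\geq0$ let
$(F,G)_n=\int\{F(b),G(b)\}\,db$, where $\mathrm{vol}(\UU_n)=1$ and $\UU_0=\hat R^\times$.

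Let $F^\circ$ be the $\UU_0$-invariant Jacquet--Langlands transfer of the newform, scaled
so that $(F^\circ,F^\circ)_0=1$. Its ordinary stabilization
$F=F^\circ-\alpha^{-1}\tau_1F^\circ$ satisfies $\sum_i\mat pi01F=\alpha F$. By Hida's
control theorem (cf. \cite[section 4]{Hsi21}) there is a scalar $\lambda_B(k)$ with
$x(\Phi(b))=\lambda_B(k)\,F(b)(1,0)$ for all $b$.

\begin{prop}\label{prop:weightk}
With $\mathcal E_p(\Hf_x,\mathrm{Ad})=(1-p^{k-1}a_p^{-2})(1-p^{k-2}a_p^{-2})$, we have
\[
A(x)=\frac{\eta_\Hf(x)}{\lambda_B(k)^2\,\mathcal E_p(\Hf_x,\mathrm{Ad})}.
\]
The specialization of $\pr(C)$ at $x$ is $d^{1-k/2}$ times a constant and an element of
$\Gamma^-\times\Gamma^-$, both independent of $k$.
\end{prop}
\begin{proof}
The second claim is read off from \eqref{eq:C}. For the first, \eqref{eq:tau} shows as in
proposition \ref{prop:A} that $\alpha^{-n}(F,\tau_nF)_n$ is independent of $n\geq1$. The
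values of $F$ are bounded, and
\[
p^{n(k/2-1)}H|\tau_n^{-1}=H(Y,-p^nX)\longrightarrow H(1,0)\,Y^{k-2}
\]
uniformly for bounded $H$. Letting $n\to\infty$ in the definition of $P$ therefore gives
$P(x)=\lambda_B(k)^2\,\alpha^{-1}(F,\tau_1F)_1$. Finally $(F^\circ,F^\circ)_1=p+1$ and
$(F^\circ,\tau_1F^\circ)_1=\alpha+p/\alpha$, so that
\begin{align*}
\alpha^{-1}(F,\tau_1F)_1&=(1+\alpha^{-2})(1+p\alpha^{-2})-2(p+1)\alpha^{-2}\\
&=(1-p\alpha^{-2})(1-\alpha^{-2}).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{DHRV22}

\bibitem[BSV22]{BSV22} M. Bertolini, M. A. Seveso and R. Venerucci,
\emph{Balanced diagonal classes and rational points on elliptic curves},
Ast\'erisque 434 (2022), 175--201.

\bibitem[CFJ23]{CFJ23} L. Cai, Y. Fan and Y. Jiang,
\emph{Ichino periods for CM forms}, arXiv:2310.02801.

\bibitem[CH18]{CH18} M. Chida and M.-L. Hsieh,
\emph{Special values of anticyclotomic $L$-functions for modular forms},
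J. reine angew. Math. 741 (2018), 87--131.

\bibitem[CL16]{CL16} F. Castella and M. Longo,
\emph{Big Heegner points and special values of $L$-series},
Ann. Math. Qu\'e. 40 (2016), 303--324. Numbering as in arXiv:1412.7071.

\bibitem[DHRV22]{DHRV22} H. Darmon, M. Harris, V. Rotger and A. Venkatesh,
\emph{The derived Hecke algebra for dihedral weight one forms},
Michigan Math. J. 72 (2022), 145--207.

\bibitem[Gro87]{Gro87} B. H. Gross,
\emph{Heights and the special values of $L$-series},
Number theory (Montreal, 1985), CMS Conf. Proc. 7 (1987), 115--187.

\bibitem[Hid93]{Hid93} H. Hida,
\emph{Elementary theory of $L$-functions and Eisenstein series},
Cambridge University Press, 1993.

\bibitem[Hsi21]{Hsi21} M.-L. Hsieh,
\emph{Hida families and $p$-adic triple product $L$-functions},
Amer. J. Math. 143 (2021), 411--532.

\bibitem[Hun17]{Hun17} P.-C. Hung,
\emph{On the non-vanishing mod $\ell$ of central $L$-values with anticyclotomic twists
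for Hilbert modular forms}, J. Number Theory 173 (2017), 170--209.

\bibitem[Ich08]{Ich08} A. Ichino,
\emph{Trilinear forms and the central values of triple product $L$-functions},
Duke Math. J. 145 (2008), 281--307.

\bibitem[JL70]{JL70} H. Jacquet and R. P. Langlands,
\emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Mar26]{Mar26} L. Marannino,
\emph{Generalized triple product $p$-adic $L$-functions and rational points on elliptic
curves}, Doc. Math. 31 (2026), 71--117. Numbering as in arXiv:2312.06565.

\bibitem[Miy89]{Miy89} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Oht95]{Oht95} M. Ohta,
\emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms},
J. reine angew. Math. 463 (1995), 49--98.

\bibitem[Wei64]{Wei64} A. Weil,
\emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

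\bibitem[Zha23]{Zha23} R. Zhang,
\emph{The Harris--Venkatesh conjecture for derived Hecke operators I: imaginary dihedral
forms}, arXiv:2301.00570.

\end{thebibliography}

\end{document}
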